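\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dt}{\mathcal{D}^{\mathrm{tri}}}
\newcommand{\SL}{\mathrm{SL}(2,\bR)}
\newcommand{\SO}{\mathrm{SO}(2)}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mi}{mid}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Dissipativity and ergodicity for dilation surfaces]{Dissipativity and ergodicity of the $\SL$-action on strata of dilation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
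In every genus, we show that $\SL$ acts totally dissipatively on the triangulable locus of a stratum of dilation surfaces once enough cone points have local holonomy bounded away from $1$. These strata therefore carry an area function and an invariant Lebesgue class measure, which answers questions of Ghazouani and of Apisa--Salter for them. Small holonomy gives the opposite behavior. In genus one there is a large ergodic component, and in genus two and three the action is not totally dissipative. The main tool is a large deviation estimate for the discrepancy of interval exchanges.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge1$ and let $C\subset\Sigma$ be a set of $n$ labelled \emph{cone points}. A \emph{triangulable dilation surface} is built from Euclidean triangles with vertices in $C$ by gluing parallel sides with maps $z\mapsto az+b$, where $a>0$. A cone point $c$ has angle $2\pi(m_c+1)$ with $m_c\geq0$, and parallel transport around it multiplies lengths by a factor $e^{\beta_c}$. We call $\beta_c$ the \emph{charge} of $c$. One has $\sum m_c=2g-2$ and $\sum\beta_c=0$. The list $\kappa=(m_c,\beta_c)_{c\in C}$ is the \emph{signature}. The triangulable surfaces of signature $\kappa$ form the \emph{triangulable locus} $\Dt(\kappa)$ of a stratum. The group $G=\SL$ acts on it by deforming the triangles.

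For unit area translation surfaces, the theory of this action starts from the invariant ergodic measure of Masur \cite{Ma} and Veech \cite{Ve82}. Ghazouani \cite[Question 1]{Gh} asked whether moduli spaces of dilation surfaces have an invariant Lebesgue class measure. Apisa and Salter \cite{AS} constructed one on covers of the spaces of \emph{scaled} dilation surfaces, which are $\bR_{>0}$-bundles over the strata. They reduced the unscaled question to the existence of an \emph{area function} over the triangulable locus. This is a positive measurable $G$-invariant function of the scaled surface that is homogeneous of degree two in the scale. They left its existence open, and they did not determine whether the action is ergodic.

We show that the dynamics depends on the charges. Say that the action is \emph{totally dissipative} if there is a measurable $G$-equivariant map from a conull invariant set to the hyperbolic plane $\bH=G/\SO$. This is the extreme opposite of ergodicity, since every ergodic component is then a single orbit. Our main result is the following.

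\begin{thm}\label{T:main}
For every $g\ge1$ and $b>0$ there is a number $k(g,b)$ with the following property. If $\kappa$ is a signature of genus $g$ in which at least $k(g,b)$ cone points satisfy $|\beta_c|\ge b$, then $\SL$ acts totally dissipatively on $\Dt(\kappa)$.
\end{thm}

The remaining cone points may have arbitrary angles and charges.

\begin{cor}\label{C:measure}
For $\kappa$ as in Theorem \ref{T:main}, $\Dt(\kappa)$ has a $\sigma$-finite $\SL$-invariant Lebesgue class measure, and the scaled surfaces over it have an area function. No cover is needed. The action is not ergodic on any invariant set of positive measure.
\end{cor}

The conclusion fails for small charges. Let $\cX$ be the space of unit area translation tori with $n$ marked points. A compact set $K\subset\cX$ can be deformed to a set $\iota_\beta(K)$ of dilation tori with small charges $\beta=(\beta_c)$; see Section \ref{S:small}.

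\begin{thm}\label{T:tori}
Let $n\ge2$, let $K\subset\cX$ be compact of positive measure, and let $\epsilon>0$. For all sufficiently small $\beta$, there is an invariant set of dilation tori with charges $\beta$ on which $\SL$ acts ergodically and which contains a proportion at least $1-\epsilon$ of $\iota_\beta(K)$.
\end{thm}

\begin{thm}\label{T:lowgenus}
Let $g\in\{2,3\}$ and fix the cone angles. If the charges are sufficiently small, for instance zero, then the action on $\Dt(\kappa)$ is not totally dissipative. The same holds in any genus $g\geq 2$ if some component of the stratum of translation surfaces with these cone angles has Lyapunov exponents satisfying $\lambda_1+\dots+\lambda_g<2$.
\end{thm}

So there is a phase transition in genus at most three. Fix a signature with many cone points, all charged, and multiply its charges by $s>0$. The action is totally dissipative for large $s$ but not for small $s$. In genus one it has an ergodic component of positive measure for small $s$.

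These results do not cover all strata. In particular, we do not determine the dynamics in large genus when all charges vanish, or whether the component in Theorem \ref{T:tori} has an invariant measure. Our value of $k(g,b)$ is very large.

We now outline the proof of Theorem \ref{T:main}. Let $a_t=\mathrm{diag}(e^t,e^{-t})$, and consider the mapping classes by which $a_t$ can return a compact set to itself. Weighted by the square root of the Jacobian, each one accounts for a mass of about $e^{-(2g-2+n)t}$. Haar measure grows like $e^{2t}$, so it suffices to show that at most about $e^{(n-3)t}$ classes occur for a given holonomy.

A return produces a nearly vertical curve with at most about $e^t$ strands. Up to a factor $e^{O_g(t)}$, the mapping class is determined by choosing, for each cone point of angle $2\pi$, a gap between two strands. This gives $e^{nt}$ possibilities. The saving comes from the holonomy along the curve, whose logarithm cannot vary by much more than $2t$. That logarithm is a Birkhoff sum of a function which jumps at the chosen gaps.

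\subsection{Discrepancy of interval exchanges}
The estimate that we need is proved in the Appendix.

\medskip
\noindent\textbf{Theorem \ref{T:disc}.} (Paraphrase) \emph{Take a cyclic exchange of boundedly many intervals of $\{1,\dots,N\}$ and any function on this set. Add $k$ jumps of definite size at random places. If $k$ is large in terms of $A$, then the Birkhoff sums stay within $A\log N$ with probability $O(N^{-A})$.}
\medskip

Logarithmic lower bounds for discrepancy go back to Schmidt \cite{Sc}. Hal\'asz \cite{Ha} and Tijdeman--Wagner \cite{TW} proved them for almost every position of a single jump. We borrow from this circle of ideas the device of accumulating oscillation along nested time intervals. What is needed here in addition is an arbitrarily large power saving in the probability.

\subsection{Context}
Veech \cite{Ve93} gave coordinates on these moduli spaces, and Apisa--Bainbridge--Wang \cite{ABW} described their topology. Ghazouani \cite{Gh} found an invariant measure for tori with two cone points, where the orbits are the level sets of the holonomy. Boulanger--Ghazouani \cite{BG} proved that orbits of one-holed tori are closed or dense. Section \ref{SS:reeb} uses canonical saddle connections in the manner of Tahar \cite{Ta} and of \cite[Section 6]{AS}. The proof of Theorem \ref{T:tori} rests on the principle that expansion of covectors makes ergodicity stable, which appears in work of DeWitt--Dolgopyat \cite{DD}.

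\setcounter{tocdepth}{1}
\tableofcontents

\section{Dilation surfaces}

\subsection{Coordinates}
We use three facts due to Veech; see \cite{Ve93,DFG,Gh,ABW}.

\begin{enumerate}[label=(F\arabic*)]
\item The triangulable surfaces of genus $g$ with $n$ cone points form a real analytic orbifold on which $G$ acts analytically. The charges define a $G$-invariant submersion to the hyperplane $\sum\beta_c=0$.

\item Suppose that some charge is nonzero, and fix a marking and a triangulation. The logarithm $\chi$ of the holonomy lies in an affine space over $H^1(\Sigma;\bR)$. Let $V_\chi$ be the space of real $\chi$-twisted cochains on the edges that sum to zero around each triangle. Since $\chi\neq0$, these relations are independent, so
\[ D:=\dim V_\chi=2g-2+n. \]
The horizontal and vertical components of the edges give $x,y\in V_\chi$. Local coordinates on $\Dt(\kappa)$ are $\chi$ and the pair $(x,y)$ up to a positive scalar. A change of marking and triangulation acts on $\chi$ by a volume preserving affine map. It acts on both $x$ and $y$ by one linear isomorphism, which depends on $\chi$ and is defined up to a positive scalar.

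\item A closed geodesic with nontrivial holonomy lies in a maximal \emph{hyperbolic cylinder}. This is the quotient by a dilation of a sector of angle less than $\pi$. Its boundary consists of saddle connections in the two directions that bound the sector.
\end{enumerate}

\para{Lengths} Given a triangulation, we measure lengths by giving every triangle area one. The following statements hold uniformly near any given surface. Saddle connections have length bounded below. A straight segment of bounded length crosses boundedly many triangles, so parallel transport along it changes lengths by a bounded factor.

\subsection{A criterion for dissipativity}
Fix a smooth positive $\SO$-invariant measure $\mu$ on $\Dt(\kappa)$. Let $J(h,X)$ be the Jacobian of $h\in G$ at $X$.

\begin{lem}\label{L:criterion}
Let $\cO$ be an open invariant set. Suppose that every compact $\SO$-invariant $K\subset\cO$ satisfies
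\begin{equation}\label{E:criterion}
\int_0^\infty e^{2t}\int_{K\cap a_{-t}K}J(a_t,X)^{1/2}\,d\mu(X)\,dt<\infty .
\end{equation}
Then the action on $\cO$ is totally dissipative.
\end{lem}

\begin{proof}
By the Cartan decomposition, $\int_G1_K(hX)J(h,X)^{1/2}dh$ is finite for almost every $X\in K$. Let $K_0$ be an open set whose closure lies in the interior of $K$. If $hX\in K_0$, then the integrand is comparable to $J(h,X)^{1/2}$ on a ball of fixed radius about $h$. Hence $J(h,X)\to0$ as $h\to\infty$ subject to $hX\in K_0$. This property of $X$ is invariant, so it holds almost everywhere on $GK_0$.

Among the $h$ with $hX\in K_0$, consider those for which $J(h,X)$ exceeds half of its supremum. They form a bounded set. Send $X$ to the circumcenter of the corresponding points $h^{-1}\cdot i\in\bH$. This map is equivariant by the chain rule. Countably many invariant sets $GK_0$ cover $\cO$, and we use the first one that contains $X$.
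\end{proof}

\begin{proof}[Proof of Corollary \ref{C:measure} from Theorem \ref{T:main}]
Let $\Phi$ be the equivariant map to $\bH$. Let $\nu$ be a finite Lebesgue class measure on the preimage of a ball. Then $\int_Gh_*\nu\,dh$ is invariant and of Lebesgue class. It is finite on preimages of bounded sets.

For the area function, choose a positive $\SO$-invariant function $a_0$ of the scaled surface that is homogeneous of degree two. Put $a(X)=a_0(h^{-1}X)$, where $h\cdot i=\Phi(X)$.

Finally, the orbit space is the quotient of $\Phi^{-1}(i)$ by a compact group. So an ergodic invariant set is, up to a null set, one orbit, and orbits have measure zero.
\end{proof}

\section{Transversal systems}

Let $P\subset C$ be the set of cone points of angle greater than $2\pi$. If $g=1$, let $P$ consist of the first cone point. Thus $1\le|P|\le2g-1$. We call the points of $C\setminus P$ \emph{breaks}. Directional foliations extend over the breaks as nonsingular foliations. The purpose of this section is to find transversals whose complexity does not depend on the number of breaks.

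\subsection{Complete systems}
A piecewise linear path is \emph{positive} if it crosses the vertical foliation from left to right and avoids $C$ except at its endpoints. A \emph{horizontal system} is a finite family $\cH$ of simple positive closed curves and simple positive arcs with endpoints in $P$, disjoint except at their endpoints. It is \emph{complete} if there are $\epsilon,\ell>0$ such that $\cH$ is crossed by every path in $\Sigma\setminus C$ of length at least $\ell$ whose direction stays within $\epsilon$ of the upward vertical. \emph{Vertical systems} are defined by rotating by $\pi/2$, and are oriented upward.

Completeness persists, with uniform constants, under small deformations of the surface. Therefore the set $\cO$ of surfaces all of whose rotations have complete horizontal systems is open. It is also $G$-invariant.

\begin{lem}\label{L:minimal}
In a complete system with the least possible number of components, no two components cobound an annulus or bigon without points of $P$ in its interior. The number of components is bounded in terms of $g$.
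\end{lem}

\begin{proof}
No component bounds a disc free of $P$, by the Poincar\'e--Hopf theorem. Suppose that two components cobound such a region, and take an innermost one. A nearly vertical path that crosses the first component must cross the second within a bounded length before or after. So the first can be discarded. This proves the first claim. The second follows because $(\Sigma,P)$ carries boundedly many disjoint non-isotopic essential curves and arcs.
\end{proof}

A \emph{Reeb annulus} is an open annulus in $\Sigma\setminus P$ bounded by two vertical curves that have angle $\pi$ on the side of the annulus, with the annulus to the right of both or to the left of both. The next lemma is the usual analysis of dead-end components \cite{No}.

\begin{lem}\label{L:reeb}
A surface with no complete horizontal system contains a Reeb annulus.
\end{lem}

\begin{proof}
Suppose that every point of $\Sigma\setminus C$ lies on a positive path from $P$ to $P$. The complement of small discs around $C$ is compact, so finitely many such paths cross all long nearly vertical paths. Resolving their intersections compatibly with the orientations gives a complete system.

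We may therefore assume, by symmetry, that no positive path leads from some point $q$ to $P$. Let $A\subset\Sigma\setminus P$ be the set of points that can be reached from $q$ by positive paths. It is a connected open union of leaves, and it lies to the right of its frontier. A short transversal meets the frontier at most once. Hence the frontier consists of finitely many closed leaves and leaves joining points of $P$.

If a point of $P$ were surrounded by $A$, or were a corner of $A$ of angle greater than $\pi$, then a positive path in $A$ would end at it. So the boundary is nonempty and all corners have angle $\pi$. By the Poincar\'e--Hopf theorem, $A$ is an annulus.
\end{proof}

\subsection{Surfaces with Reeb annuli}\label{SS:reeb}

\begin{lem}\label{L:reebdiss}
If $n\geq3$ and some charge is nonzero, then the action on $\Dt(\kappa)\setminus\cO$ is totally dissipative.
\end{lem}

\begin{proof}
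Let $\cZ(X)$ be the set of maximal hyperbolic cylinders of $X$ whose closed geodesics are not crossed by any closed geodesic. These cylinders are disjoint and pairwise non-isotopic in $\Sigma\setminus C$, so $\cZ(X)$ is finite. We will show that, for almost every $X\notin\cO$, their boundaries have at least three different directions. This suffices, since $G$ acts properly on sets of $j\ge3$ points of $\bR P^1$.

After a rotation, $X$ contains a Reeb annulus $A$. A non-vertical closed geodesic cannot cross $\partial A$, since it could never cross back. So every closed geodesic has algebraic intersection zero with the core of $A$. Two non-parallel geodesics always cross with the same sign. Hence every hyperbolic cylinder homotopic to $A$ belongs to $\cZ(X)$.

The two boundary curves of $A$ are oppositely oriented. So $\overline A$ contains two oppositely oriented closed leaves with no closed leaf between them. Both have nontrivial holonomy on the inner side, and so they adjoin cylinders $Z_1,Z_2\in\cZ(X)$. These are distinct, because each has angle less than $\pi$.

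Next, let $e\ne e'$ be disjoint saddle connections. They define linearly dependent functionals on $V_\chi$ only if the holonomy is trivial on a component of $\Sigma\setminus(C\cup e\cup e')$. If the functionals are independent, then $e$ and $e'$ are parallel only on a null set. For almost every $\chi$, all loops with trivial holonomy are null-homologous in $\Sigma$. So if $e$ and $e'$ are parallel on a typical surface, the component in question is planar and has separating boundary curves. By Gauss--Bonnet it is a flat cylinder bounded by $e$ and $e'$.

Suppose now that $X$ is typical and that $\partial Z_1\cup\partial Z_2$ has only two directions. Choose saddle connections $e_i,e_i'$ on the two sides of $Z_i$, with $e_1$ parallel to $e_2$ and $e_1'$ parallel to $e_2'$. If $e_1\ne e_2$, then $e_1$ separates $Z_1$ from $Z_2$, so $e_1'$ and $e_2'$ can neither coincide nor cobound a flat cylinder. Thus $e_1=e_2$, and likewise $e_1'=e_2'$, for all such choices. Then $X$ is a torus made of $Z_1$ and $Z_2$ with two cone points, contrary to $n\geq3$.
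\end{proof}

\section{Proof of Theorem \ref{T:main}}

By Lemmas \ref{L:criterion} and \ref{L:reebdiss}, it remains to prove \eqref{E:criterion} for compact $K\subset\cO$.

Cover $K$ by finitely many small coordinate neighborhoods, and fix two of them, $U$ and $U'$, lifted to the space of marked surfaces. Fix a triangulation on each. Fix also a complete horizontal system $\cH$ on $U$ and a complete vertical system $\cV$ on $U'$, both as in Lemma \ref{L:minimal}. They are carried to the other surfaces of the neighborhood by maps that are affine on triangles. Mark a point on each closed component of $\cH$, so that $\cH$ becomes a union of arcs.

A \emph{return at time $t$} is a pair $(X,\gamma)$, where $X\in U$, $\gamma$ is a mapping class, and $X':=a_tX\in\gamma U'$. We assume that $t$ is large. The words ``bounded'' and the symbols $\lesssim$, $\asymp$, $O(1)$ refer to constants that may depend on $\kappa$, $U$ and $U'$. The exponents will depend only on $g$.

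\subsection{The geometry of a return}
We identify $X$ and $X'$ as sets, so that $\Sigma$ has two metrics and carries both systems. On $X$, the direction of $\cV$ is within $O(e^{-2t})$ of vertical. Hence $\cV$ is transverse to $\cH$ and always crosses it upward. Let $\Omega$ be the set of crossings. If $\cV$ passes through a marked point of $\cH$, we regard it as passing just to the right.

Define $\rho(q)>0$ as follows. A vector at $q$ with components $(u,v)$ in the metric of $X$ has components $\rho(q)(e^tu,e^{-t}v)$ in the metric of $X'$.

\begin{lem}\label{L:rho}
\begin{enumerate}[label=(\alph*)]
\item We have $e^{-t}\lesssim\rho\lesssim e^t$ everywhere.
\item We have $|\Omega|\lesssim e^t$.
\end{enumerate}
\end{lem}

\begin{proof}
Develop the triangle of $X$ that contains $q$ in the chart of $X'$ at $q$. Its diameter is $\lesssim\rho(q)e^t$. If this were very small, its edges would be very short saddle connections of $X'$. So $\rho\gtrsim e^{-t}$. Exchanging $X$ and $X'$ gives the other bound in (a).

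For (b), the components of $\cV$ have length bounded below in $X$. From each $q\in\Omega$, follow $\cV$ in one of the two directions for a small fixed length in $X$. These subarcs have bounded overlap. Each has bounded length in both metrics, so $\rho\asymp\rho(q)$ along it, and its length in $X'$ is $\asymp\rho(q)e^{-t}$. Since $\cV$ has bounded length in $X'$, we get $\sum_{q\in\Omega}\rho(q)\lesssim e^t$. The same argument applied to $\cH$ gives $\sum_{q\in\Omega}\rho(q)^{-1}\lesssim e^t$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Patterns}
The crossings cut $\cV$ into \emph{segments}. These have bounded length in $X$, because $\cH$ is complete. Two segments are in the same \emph{band} if, together with two subarcs of $\cH$, they bound a rectangle in the complement of $\cH$ that contains no point of $P$ and no marked point of $\cH$. The rectangle may contain breaks. A segment that ends in $P$, or that is a whole component of $\cV$, is a band by itself. By Lemma \ref{L:minimal}, the number of bands and the number of components of $\cV$ are at most some $r=r(g)$.

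The \emph{pattern} of a return consists of the following data.
\begin{enumerate}
\item The \emph{type}. Keep one segment from each isotopy class of segments relative to $C$, and record the isotopy class of the resulting family. There are boundedly many types.
\item The number of segments in each band.
\item For each break $c$ lying between two segments of a band, its \emph{position} $p_c\in\Omega$. This is the initial point of the segment immediately to its left.
\end{enumerate}
The pattern determines $\cH\cup\cV$ up to isotopy relative to $C$.

\begin{lem}\label{L:pattern}
Boundedly many mapping classes $\gamma$ occur with a given pattern.
\end{lem}

\begin{proof}
Draw each horizontal separatrix until it first meets $\cV$ or $C$. Let $\Gamma$ be the union of these separatrices with $\cV$. The separatrices have bounded length in $X'$, since $\cV$ is complete.

Each component of $\Sigma\setminus\Gamma$ is swept out by horizontal segments running from $\cV$ to $\cV$. It is therefore a disc, or an annulus between two closed components of $\cV$. Lemma \ref{L:minimal} excludes the annulus. So $\Gamma$ is a cell decomposition, and on $X'$ it belongs to a finite list of isotopy classes. Hence its isotopy class on $X$ determines $\gamma$ up to boundedly many choices.

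By Lemma \ref{L:rho}(a), the separatrices also have bounded length in $X$. They start at cone points and do not cross $\cV$. So, given $\cH\cup\cV$, they can be drawn in only boundedly many ways.
\end{proof}

\begin{lem}\label{L:count}
If $k(g,b)$ is large enough, then for each $\chi$ the returns at time $t$ with holonomy $\chi$ have $\lesssim e^{(n-3)t}$ patterns.
\end{lem}

\begin{proof}
Choose $M\asymp e^t$ with $|\Omega|<M$ for all returns. Fix the type and the sizes of the bands, for which there are $\lesssim M^r$ choices. Order $\Omega$ from left to right along the arcs of $\cH$, one arc after another. Let $T$ be the partially defined map sending a crossing to the next one along $\cV$. It is a translation on each band, and it does not depend on the positions of the breaks.

Choose a flat scale along each arc of $\cH$, depending only on $\chi$ and comparable to the metric. Let $\phi(x)$ be the logarithm of the parallel transport along the segment from $x$ to $Tx$, read in these scales. Moving a segment across a break $c$ changes $\phi$ by $\beta_c$. With a suitable sign convention, therefore,
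\[
\phi(x)=\phi_0(x)+\sum_c\beta_c\,1[x>p_c],
\]
where $\phi_0$ does not depend on the positions.

Parallel transport along a component of $\cV$ changes lengths in $X'$ by a bounded factor. By Lemma \ref{L:rho}(a), the sum of $\phi$ along any subarc of a component is thus at most $2t+O(1)$ in absolute value. In particular it is at most $3\log M$.

Put $A=r+3$. Let $k$ be given by Theorem \ref{T:disc} for $r+4$ intervals and the constants $b$ and $A$. Take $k(g,b)=2g+A+rk$. Then at least $A+rk$ breaks have $|\beta_c|\geq b$. If $A$ of them have no position, there are at most $M^{n-A}$ choices of positions.

Otherwise, $k$ of them have their positions on a single component of $\cV$. There are boundedly many choices of these breaks and this component. Fix the positions of the other breaks, in at most $M^{n-k}$ ways, and absorb their contribution in $\phi_0$. Restrict $T$ to the crossings on the chosen component, with the induced order. It is still a translation on each band. Cut the component open if it is closed. Then add a new leftmost point that follows the last crossing and precedes the first. The result is a cyclic exchange of at most $r+4$ intervals. By Theorem \ref{T:disc}, there are $\lesssim M^{k-A}$ choices for the $k$ positions.

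In all, there are $\lesssim M^{r+n-A}=M^{n-3}$ patterns.
\end{proof}

\subsection{The mass of a return}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $\chi$, a pattern, and a mapping class $\gamma$. Let $L$ be the linear change of coordinates in (F2). We fix its scalar ambiguity by matching the scales of the two coordinate systems along the first segment of the pattern. Normalize the coordinates $(x,y)$ of $X$ and $(x',y')$ of $X'$ to have size $\asymp1$. Then
\[
(e^tLx,\;e^{-t}Ly)=\lambda\,(x',y'),
\]
where $\lambda$ is comparable to the value of $\rho$ on that segment. By Lemma \ref{L:rho}(a), $\lambda$ lies in one of $O(t)$ dyadic intervals. Fix one of them.

The map on $\chi$ preserves volume. The map on $(x,y)$ is the projectivization of a linear map of $\bR^{2D}$ with determinant $(\det L)^2$. Hence
\[
J(a_t,X)^{1/2}\asymp|\det L|\,\lambda^{-D}.
\]
On the other hand, $y$ is bounded and $|Lx|\lesssim\lambda e^{-t}$. So $(x,y)$ lies in a set of volume $\lesssim\lambda^De^{-Dt}|\det L|^{-1}$. The integral of $J^{1/2}$ over this set is $\lesssim e^{-Dt}$.

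Now sum over the dyadic intervals, the mapping classes and the patterns, using Lemmas \ref{L:pattern} and \ref{L:count}. Then integrate over $\chi$ and sum over the pairs $U,U'$. Since $D\geq n$, we get
\[
\int_{K\cap a_{-t}K}J(a_t,X)^{1/2}\,d\mu\lesssim t\,e^{(n-3-D)t}\le t\,e^{-3t}.
\]
This proves \eqref{E:criterion}.
\end{proof}

\section{Proofs of Theorems \ref{T:tori} and \ref{T:lowgenus}}\label{S:small}

By (F1), a tubular neighborhood of the locus $\beta=0$ gives open embeddings $\iota_\beta$ of large subsets of this locus into the locus with charges $\beta$. Their domains exhaust the locus $\beta=0$ as $\beta\to0$. We use them to regard the actions for different $\beta$ as actions on one space. For each $h\in G$, the resulting maps $h_\beta$ converge smoothly to $h$ on compact sets.

\subsection{Tori}
The space $\cX$ is open in the locus $\beta=0$. It is also an open conull subset of the homogeneous space of $G\ltimes(\bR^2)^{n-1}$ by its integer points. Haar measure on it is finite and $G$-ergodic.

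We use microlocal defect measures \cite{Ge}. Suppose that $u_j\to0$ weakly in $L^2_{\mathrm{loc}}(\cX)$. After passing to a subsequence, there is a positive Radon measure $\nu$ on the cosphere bundle $S^*\cX$ such that
\[
\langle Qu_j,u_j\rangle\to\int\sigma(Q)\,d\nu
\]
for every compactly supported classical pseudodifferential operator $Q$ of order zero. Here $\sigma(Q)$ is the principal symbol.

\begin{proof}[Proof of Theorem \ref{T:tori}]
Assume that $\epsilon<1/3$. We claim that, for small $\beta$, no invariant set fills a proportion of $K$ between $\epsilon$ and $1-\epsilon$.

Suppose that $E_j$ are such sets, for a sequence of charges tending to $0$. A weak limit of the functions $1_{E_j}$ is $G$-invariant, so it is a constant $c\in[\epsilon,1-\epsilon]$. Put $u_j=1_{E_j}-c$. Then $u_j\to0$ and $u_j^2\to c(1-c)$ weakly. So the defect measure $\nu$ projects to $c(1-c)$ times Haar measure. In particular it is finite and nonzero.

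The function $u_j$ is invariant under $h_{\beta_j}$. These maps converge smoothly to the volume preserving map $h$. The conjugates of $Q$ by them therefore converge in norm to its conjugate by $h$. It follows that $\nu$ is $G$-invariant.

Trivialize $T^*\cX$ by right invariant forms. Then $G$ acts on the fibers by the dual of the representation $\mathfrak{sl}_2\oplus(\bR^2)^{n-1}$, and $\nu$ projects to a finite invariant measure on the sphere of this representation. By Poincar\'e recurrence, such a measure is supported on the vectors fixed by each unipotent subgroup, hence on the vectors fixed by $G$. There are none, and the claim follows.

By the claim, the invariant sets that fill more than $1-\epsilon$ of $K$ are closed under finite intersections. Let $E$ be their essential infimum. It fills at least $1-\epsilon$ of $K$. Every invariant set essentially contains $E$ or is essentially disjoint from it, so the action on $E$ is ergodic.
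\end{proof}

\subsection{Genus two and three}

\begin{proof}[Proof of Theorem \ref{T:lowgenus}]
Let $\pi$ be the unitary representation of $G$ on $L^2(\Dt(\kappa))$. If the action is totally dissipative, then $\pi$ is induced from $\SO$ and so is tempered. By \cite{CHH}, every $\SO$-invariant $f$ then satisfies
\begin{equation}\label{E:tempered}
\langle\pi(a_t)f,f\rangle\le\Xi(t)\|f\|^2 ,
\end{equation}
where the Harish-Chandra function $\Xi(t)$ is $O((1+t)e^{-t})$. For fixed $t$ and continuous compactly supported $f$, both sides vary continuously with the charges. So it is enough to violate \eqref{E:tempered} when $\beta=0$.

In that case $\chi\in H^1(\Sigma;\bR)$ vanishes exactly on translation surfaces. Up to duality, the flat line bundle with holonomy $e^\chi$ is the canonical bundle twisted by $-\sum m_cc$. The tangent space computation of Polishchuk \cite{Po} shows that $d\chi$ identifies the normal bundle of the translation locus with
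\[
H^1_{(0)}=\Big\{v\in H^1(\Sigma;\bR):\int v\wedge\omega=0\Big\},
\]
where $\omega$ is the holomorphic $1$-form of the translation surface. Since $\chi$ is constant along orbits, $a_t$ acts on this bundle by the Kontsevich--Zorich cocycle $A_t$.

Choose an $\SO$-equivariant tubular neighborhood of the given component of the translation locus. For $f$ continuous and compactly supported on $H^1_{(0)}$, put $f_s(X,v)=f(X,v/s)$. As $s\to0$, the normalized matrix coefficients of $f_s$ converge to those of $f$ for the linear action on $H^1_{(0)}$. So it is enough to violate \eqref{E:tempered} for the linear action. By density, we may use any $\SO$-invariant function in $L^2$.

Take $f=e^{-\|v\|^2}$, with the Hodge norm. A Gaussian integral and Jensen's inequality give
\[
\langle\pi(a_t)f,f\rangle\asymp\int\det(1+A_t^*A_t)^{-1/2}\geq e^{-(\lambda_2+\dots+\lambda_g+o(1))t},
\]
where the integral is with respect to the Masur--Veech probability measure. Since $\lambda_1=1$, this violates \eqref{E:tempered} for large $t$ when $\lambda_1+\dots+\lambda_g<2$.

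The sums of exponents in low genus are known \cite{EKZ,CM}. They are $4/3$ and $3/2$ for the strata $(2)$ and $(1,1)$. They are $8/5$, $7/4$, $5/3$, $11/6$ and $53/28$ for $(4)^{\mathrm{odd}}$, $(3,1)$, $(2,2)^{\mathrm{odd}}$, $(2,1,1)$ and $(1,1,1,1)$. Marked points do not change them.
\end{proof}

\appendix

\section{Discrepancy of interval exchanges with many jumps}

\begin{thm}\label{T:disc}
For all $r\in\mathbb N$, $b>0$ and $A\ge1$ there are $k$ and $C_0$ with the following property. Let $T$ be a cyclic permutation of $\Omega=\{1,\dots,N\}$ that is an exchange of at most $r$ intervals. Let $\phi_0:\Omega\to\bR$ be any function, and let $|\beta_1|,\dots,|\beta_k|\geq b$. For $p\in\Omega^k$ put
\[
\phi_p(x)=\phi_0(x)+\sum_{j=1}^k\beta_j1[x>p_j],\qquad S_p(T^l1)=\sum_{i<l}\phi_p(T^i1)\quad(0\le l<N).
\]
Then, for every $M\geq N$, at most $C_0M^{k-A}$ tuples $p$ satisfy
\[ \max S_p-\min S_p\le A\log M. \]
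\end{thm}

We call such tuples \emph{good}, and we call the $p_j$ \emph{jumps}. We will take $k\geq4A$. So we may assume that $N\geq M^{1/2}$ and that $N$ is large.

\subsection{Towers}
Apply Rauzy induction \cite{Ra} to $T$. Each step compares the last interval of the domain with the last interval of the range, and induces on the initial segment of $\Omega$ left after deleting the shorter one. The longer interval is the \emph{winner} and the other is the \emph{loser}. In a tie we declare one of them the winner, choosing the previous winner when possible, and the winner disappears. Since $T$ is cyclic, the process ends with the single point $1$.

At each stage, $\Omega$ is partitioned into at most $r$ Rokhlin towers. Their floors are intervals of $\Omega$, and their \emph{columns} are segments of the orbit $1,T1,\dots,T^{N-1}1$.

Following Zorich \cite{Zo}, we group the steps into \emph{phases}, which are maximal runs with the same winner. During a phase the losers lose in cyclic order. If an interval loses $j$ times, its new tower consists of its old tower together with $j$ consecutive passes through the old tower of the winner. These passes move monotonically across that tower. The \emph{depth} of a phase is the largest such $j$.

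\begin{lem}\label{L:phases}
The sum of $\log(1+\mathrm{depth})$ over all phases is $O_r(\log N)$.
\end{lem}

\begin{proof}
The product of the lengths of the surviving intervals lies between $1$ and $N^r$, and it never increases. A phase of depth $d\geq2$ divides it by at least $d$. Indeed, either the winner disappears, or it ends up shorter than an interval that has been subtracted from it at least $d-1$ times.

It remains to bound the number of phases. Let $\ell_i'$ and $\ell_i$ be the lengths of the winner of phase $i$ at the start and end of that phase. If this winner survives, it is the first loser of the next phase, so $\ell_{i+1}'\geq\ell_i+\ell_{i+1}$. If also $\ell_{i+1}\geq\frac23\ell'_{i+1}$, then $\ell_{i+1}>\ell_i$. This cannot happen $r$ times in a row, since lengths never increase and there are at most $r$ intervals. So in any $r+1$ consecutive phases, an interval disappears or the product is divided by at least $3/2$.
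\end{proof}

\para{Blocks} Choose a large number $d_0$. A phase of depth greater than $d_0$ forms a \emph{deep block}. Divide each run of the remaining phases into \emph{shallow blocks} of $d_0$ phases, with a possibly shorter block at the end. Let $\ell$ be the number of blocks. By Lemma \ref{L:phases}, if $d_0$ is large enough then
\begin{equation}\label{E:fewblocks}
r^{\ell+1}\le N^{1/4}\qquad\text{and}\qquad6^\ell\le N^{1/8}.
\end{equation}

The towers present after $s$ blocks have \emph{level} $s$. A tower $\alpha'$ of level $s$ passes through a tower $\alpha$ of level $s-1$ some number $B_s(\alpha,\alpha')$ of times. Each pass fills a vertical slice of $\alpha$ of full height, which we call a \emph{cell}. The cells of a pair $(\alpha,\alpha')$ are ordered in two ways: horizontally, and by time. We record three properties.
\begin{itemize}
\item In a shallow block, $B_s\le B_*$, where $B_*$ depends only on $r$ and $d_0$.
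\item In a deep block, either $B_s\le1$, or else $B_s\geq d_0$ and the two orders are equal or opposite.
\item We have $\sum_s\log\max B_s\le C_r\log N$, where $C_r$ depends only on $r$.
\end{itemize}

A point of $\Omega$ is specified by its \emph{itinerary} $(\alpha_0,\dots,\alpha_\ell)$, which lists the towers containing it, together with one cell of each pair $(\alpha_{s-1},\alpha_s)$. All choices of cells occur. Changing only the cell in block $s$ moves the point horizontally along one floor of $\alpha_{s-1}$. A column of $\alpha_s$ meets this floor once in each cell. This has the following consequence.

\begin{lem}\label{L:move}
Suppose that the itinerary of $p_j$ contains the pair $(\alpha_{s-1},\alpha_s)$, and let $W$ be a column of $\alpha_s$. Move $p_j$ one cell to the right in block $s$, keeping its other cells fixed. Then $\phi_p|_W$ changes at exactly one point, by $-\beta_j$. That point lies in the old cell or the new cell. \qed
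\end{lem}

\subsection{Popular itineraries}
Partition $\Omega^k$ into \emph{classes} according to the itineraries of the $k$ jumps. For a uniformly random element of a class, the cells of all jumps in all blocks are independent and uniform.

By \eqref{E:fewblocks} there are at most $N^{k/4}$ classes. The classes of size at most $N^{k/2}$ thus contain at most $N^{3k/4}\le M^{k-A}$ tuples in total. It suffices to show that the good tuples make up a proportion at most $M^{-A}$ of every larger class.

Fix such a class. The sum of $\log B_s$ over the itineraries of all the jumps is at least $\frac k2\log N$. Put $\delta=1/(8r^2C_r)$. Call a pair of towers in block $s$ \emph{useful} if $B_s\geq6$ and the pair occurs in the itineraries of at least $\delta k$ jumps.

The pairs with $B_s<6$ contribute at most $\frac k8\log N$ to the sum, by \eqref{E:fewblocks}. The pairs used by fewer than $\delta k$ jumps contribute at most $r^2\delta kC_r\log N=\frac k8\log N$. So the itinerary $(\alpha_s)$ of some jump satisfies
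\begin{equation}\label{E:useful}
\prod_{s\text{ useful}}B_s\geq N^{1/4}\geq M^{1/8}.
\end{equation}
From now on, $B_s$, cells and usefulness refer to this itinerary.

\subsection{Zones and tests}
Fix an integer $H\geq16A$ and put $m=4H+4$. We take $d_0$ large in terms of $r,b,m$, and then $k$ large in terms of all the other constants.

In each useful block we define \emph{zones}. A zone is a horizontal interval of cells. It comes with two \emph{test cells} outside it, one earlier and one later in time than all of its cells.

\para{Shallow blocks} The test cells are the first and last cells in time. The only zone consists of two horizontally adjacent cells other than these. Such a pair exists because $B_s\ge6$. Call the block \emph{active} if at least $\delta k/B_*$ jumps lie in the zone. The expected number is at least twice this. So for large $k$ the block is inactive with probability at most $\frac12B_*^{-H}$.

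\para{Deep blocks} Divide the cells into at most $\sqrt{B_s}$ consecutive groups, of sizes between $\sqrt{B_s}$ and $3\sqrt{B_s}$. In each group the two end cells are the test cells and the others form the zone. Call the block \emph{active} if at least $m$ zones contain a jump. If it is inactive, then $\delta k$ specified jumps all lie in the union of the test cells and some $m$ groups. This has probability at most
\[
B_s^{m/2}\left(\frac{3m+2}{\sqrt{B_s}}\right)^{\delta k}\le\tfrac12B_s^{-H}.
\]

\medskip
Now condition on the zone in which each jump lies in each useful block, and on all cells that are not in zones. These data are independent from block to block, and they determine which blocks are active. The variables that remain are the cells of the jumps within their zones. They are independent and uniform.

In an active block, select the single zone if the block is shallow, and $m$ occupied zones if it is deep. Let $Q_s$ be the set of their test cells, so that $|Q_s|\le2m$. In every other block let $Q_s$ be one arbitrary cell. In all blocks, we also condition on the cells of the jumps that are not in a selected zone.

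A \emph{tester} $\tau$ is a point of $\Omega$ with itinerary $(\alpha_s)$ whose cell in each block lies in $Q_s$. Let $W_s$ be the column of level $s$ that contains $\tau$. For $q\in Q_s$, let $W_s[q]$ be the part of $W_s$ that lies in the cell $q$. Thus $W_{s-1}$ is one of the $W_s[q]$, and $W_\ell$ is the whole orbit.

Write $\osc W$ and $\mi W$ for the length and the midpoint of the smallest interval containing $S_p(W)$. Define
\[
\Delta_s=\sum\big|\mi W_s[q']-\mi W_s[q]\big|,
\]
where the sum is over the pairs $(q,q')$ of test cells of the selected zones. Put $\Delta_s=0$ if the block is not active.

\begin{lem}\label{L:lower}
If $p$ is good and $\tau$ is a uniformly random tester, then
\[ \mathbb E_\tau\exp\Big(-\frac1m\sum_s\Delta_s\Big)\geq M^{-A}. \]
\end{lem}

\begin{proof}
For $W'\subset W$ we have $\osc W\geq\osc W'+2|\mi W'-\mi W|$. Apply this to $W_s[q]\subset W_s$ and average over $q\in Q_s$. By the triangle inequality,
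\[
\mathbb E_\tau\osc W_s\geq\mathbb E_\tau\osc W_{s-1}+\tfrac1m\mathbb E_\tau\Delta_s .
\]
Summing over $s$ gives $\frac1m\mathbb E_\tau\sum_s\Delta_s\le\osc W_\ell\le A\log M$. Now apply Jensen's inequality.
\end{proof}

\begin{lem}\label{L:upper}
For each tester, the conditional expectation over $p$ satisfies
\[ \mathbb E_p\exp\Big(-\frac1m\sum_s\Delta_s\Big)\le\prod_{s\text{ active}}\tfrac12B_s^{-H}. \]
\end{lem}

\begin{proof}
Move a jump within a selected zone of block $s$. By Lemma \ref{L:move}, $\phi_p$ is unchanged on $W_s[q]$ for every $q\in Q_s$. So $S_p$ changes by a constant on each of these sets, and in particular on $W_{s-1}$. Hence $\Delta_{s'}$ is unchanged for all $s'<s$. We may therefore integrate the blocks one at a time, starting from the last. It suffices to show that $\mathbb E\,e^{-\Delta_s/m}\le\frac12B_s^{-H}$ in an active block when the variables of all other blocks are fixed.

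By Lemma \ref{L:move} again, the difference of midpoints attached to a selected zone has the form
\[
\text{constant}-\sum_j\beta_j\,i_j .
\]
Here $j$ runs over the jumps in that zone, and $i_j$ is the horizontal index of the cell of $p_j$. Jumps in the other zones have no effect on this difference, because their zones come before both test cells or after both.

In a shallow block, the $i_j$ are at least $\delta k/B_*$ independent fair coins. By Erd\H os's form of the Littlewood--Offord inequality \cite{Er}, the sum lies in any half-open interval of length $b$ with probability at most $(\delta k/B_*)^{-1/2}$. Hence
\[
\mathbb E\,e^{-\Delta_s/m}\le\frac{2+2m/b}{\sqrt{\delta k/B_*}}\le\tfrac12B_*^{-H}
\]
when $k$ is large.

In a deep block, the $m$ differences are independent. Each involves an index that is uniform on at least $\sqrt{B_s}-2$ consecutive integers. Since $B_s\geq d_0$ is large,
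\[
\mathbb E\,e^{-\Delta_s/m}\le\left(\frac{2+2m/b}{\sqrt{B_s}-2}\right)^m\le B_s^{-m/4}\le\tfrac12B_s^{-H}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:disc}]
By Lemmas \ref{L:lower} and \ref{L:upper} and Fubini's theorem, the conditional probability that $p$ is good is at most $M^A\prod_{s\text{ active}}\frac12B_s^{-H}$. The useful blocks are active independently of one another, and each is inactive with probability at most $\frac12B_s^{-H}$. Removing the conditioning, we find that the proportion of good tuples in the class is at most
\[
M^A\prod_{s\text{ useful}}B_s^{-H}\le M^{A-H/8}\le M^{-A},
\]
by \eqref{E:useful}.
\end{proof}

\end{document}
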